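\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title{The Cutoff Profile of the Overhand Shuffle}
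\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the cutoff profile of the overhand shuffle of $n$ cards with cut probability $p$. Put $\gamma=(1-p)\pi^2/(p^2n^2)$. After $(\frac12\log n+s)/\gamma$ shuffles, the total-variation distance from uniform tends to
\[
 \erf\bigl(e^{-s}/\sqrt8\bigr)
\]
and the relative entropy tends to $e^{-2s}/2$. Both limits follow from an approximation of the density in every $L^r$, $r<\infty$. After $(\log n+s)/\gamma$ shuffles we find the asymptotic probability of every deck, which gives a Gumbel profile for separation. The results hold for every fixed $p$, and more generally whenever $p\gg n^{-1/4}(\log n)^2$. The main step is an asymptotically sharp comparison of the shuffle with $n$ independent cards.

We also prove that the optimal constant in Jiang's two-sided $L^1$ inequality on permutations has order exactly $\sqrt n$.
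\end{abstract}
\tableofcontents

\section{Introduction and main results}
\subsection{Historical background}
A cutoff theorem locates the time at which a Markov chain becomes random. A profile theorem describes the distance to equilibrium during the transition, and usually identifies the last statistic to equilibrate.

Pemantle showed that the overhand shuffle mixes in $O(n^2\log n)$ steps \cite{Pemantle}. Jonasson matched this order \cite{Jonasson}, building on Wilson's method \cite{Wilson}. Jiang recently proved total-variation cutoff at $p^2n^2\log n/(2(1-p)\pi^2)$ for fixed $p$ \cite{Jiang}. That paper leaves open the window and the profile. It locates the entropy transition within a factor of two, and it determines the constant in a two-sided permutation inequality up to a factor $n^{o(1)}$. We settle these questions, the last up to a constant factor. To our knowledge, \cite{Jiang} is the best previous result on each of them.

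For other models, Teyssier found the profile of random transpositions \cite{Teyssier}. Lacoin proved cutoff for adjacent transpositions \cite{Lacoin} and a Gaussian profile for exclusion on the circle \cite{LacoinProfile}. Hermon--Kozma--Salez proved exclusion cutoff on a broad class of graphs \cite{HKS}, and Chen obtained an $L^2$ approximation of the exclusion density on tori \cite{Chen}. Defant proved cutoff for adjacent transpositions on a cycle \cite{Defant}.

The closest work in method is Jiang's profile theorem for the Rudvalis shuffle \cite{Rudvalis}. It proves a sharp $L^2$ bound and then shows that one Gaussian statistic accounts for all of it. We use the same two-part strategy. The $L^2$ bound in \cite{Rudvalis} comes from a comparison with an adjacent-transposition generator and the octopus inequality. An overhand pass moves whole packets simultaneously, and we obtain its sharp bound by a different argument.

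\subsection{Model, distances, and theorems}
We keep the conventions of \cite{Jiang}. In a deck $\sigma\in\Sn$, position $i$ holds the label $\sigma(i)$. Let $c=(c_1,\dots,c_{n-1})$ be independent Bernoulli($p$) bits, where $c_i=1$ means a cut after position $i$. The involution $R_c$ reverses each resulting packet, and one shuffle sends $\sigma$ to $\sigma R_c$. The physical shuffle differs from this by a deterministic reversal of the deck at odd times, which changes none of the distances below \cite[Lemma 3.1]{Jiang}.

Let $\mu_t$ be the law after $t$ shuffles from the identity, and let $g_t=n!\,\mu_t$ be its density. Norms and inner products on $\Sn$ refer to the uniform law, and $\norm\cdot=\norm\cdot_2$. The total-variation distance and the relative entropy are
\[
 d_n(t)=\tfrac12\norm{g_t-1}_1,\qquad H_n(t)=\E[g_t\log g_t].
\]
Write $t_{\rm mix}(\eps)=\min\{t:d_n(t)\le\eps\}$ and $\tau_n=\min\{t:H_n(t)\le1\}$. Put
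\[
 q=1-p,\qquad \gamma=\frac{q\pi^2}{p^2n^2},\qquad
 Z(\sigma)=\frac2{\sqrt n}\sum_{i=1}^n
 \cos\frac{\pi(i-\frac12)}n\,\cos\frac{\pi(\sigma(i)-\frac12)}n .
\]
The parameter $p=p_n\in(0,1)$ may depend on $n$. Our standing assumption is
\begin{equation}\label{eq:range}
 p\,n^{1/4}/(\log n)^2\longrightarrow\infty .
\end{equation}
This includes every fixed $p$ and allows $p\to1$ at any speed. The letter $C$ denotes universal constants, and estimates for the shuffle are asserted for all sufficiently large $n$.

\begin{theorem}[Cutoff profile]\label{thm:main}
Assume \eqref{eq:range}. Fix $s\in\mathbb R$, put $\theta=e^{-s}$, and let $t=t_n$ be integers with $\gamma t=\frac12\log n+s+o(1)$. For every $1\le r<\infty$,
\begin{equation}\label{eq:main}
 \bigl\lVert g_t-e^{\theta Z-\theta^2/2}\bigr\rVert_r\longrightarrow0 .
\end{equation}
Consequently
\[
 d_n(t)\to\erf(\theta/\sqrt8),\qquad H_n(t)\to\theta^2/2,\qquad
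 \norm{g_t-1}^2\to e^{\theta^2}-1,
\]
and, for every fixed $\eps\in(0,1)$,
\[
 t_{\rm mix}(\eps)=\frac{\frac12\log n-\log(\sqrt8\,\erf^{-1}\eps)+o(1)}{\gamma},
 \qquad \tau_n=\frac{\frac12\log(n/2)+o(1)}\gamma .
\]
\end{theorem}

For fixed $p$, the window therefore has order exactly $n^2$, and entropy and total variation have the same cutoff time.

\begin{theorem}[Uniform approximation and separation]\label{thm:uniform}
Assume \eqref{eq:range}, fix $s\in\mathbb R$, and let $\gamma t=\log n+s+o(1)$. Then
\[
 \max_{\sigma\in\Sn}\Bigl|g_t(\sigma)-\exp\bigl(e^{-s}Z(\sigma)/\sqrt n\bigr)\Bigr|\longrightarrow0 .
\]
In particular, the separation distance $1-\min g_t$ tends to $1-\exp(-e^{-s})$, and $\norm{g_t-1}_\infty$ tends to $\exp(e^{-s})-1$.
\end{theorem}

With $s_i=(i,i+1)$, define
\[
 B_L(f)=\sum_{i<n}\E|f(s_i\sigma)-f(\sigma)|,\qquad
 B_R(f)=\sum_{i<n}\E|f(\sigma s_i)-f(\sigma)|.
\]
\begin{theorem}[Two-sided inequality of optimal order]\label{thm:static}
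For every $n\ge2$ and $f:\Sn\to\mathbb R$,
\[
 \norm{f-\E f}_1\le\sqrt{3n/2}\,\bigl(B_L(f)+B_R(f)\bigr).
\]
\end{theorem}
This removes the factor $\exp(C\sqrt{\log n\log\log(n+2)})$ from \cite[Theorem 1.2]{Jiang}. The order is optimal, since \cite[Proposition A.3]{Jiang} shows that the best constant exceeds $0.31\sqrt n$ for large $n$.

\subsection{Structure of the proof and its sources}
Section~\ref{sec:rough} shows that slow functions of the deck change little when one card is moved a short distance. The constant there is not sharp, and we use the estimate only for error terms. Section~\ref{sec:sharp} proves the sharp comparison. It tests the Dirichlet form against a sum of single-card displacements, averaged so that the sum changes sign under the shuffle. Section~\ref{sec:lift} passes to $n$ independent coordinates, where the min--max principle gives $\norm{g_t}^2\le e^{\theta^2}+o(1)$. Section~\ref{sec:profile} identifies the density. Section~\ref{sec:static} proves Theorem~\ref{thm:static} independently of the rest.

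Several ideas have precedents. Bounding the energy of $Pf$ by the norm lost in one step is used in \cite{Rudvalis}. Comparing reversals with simpler moves appears in \cite{CCM}. Our block averaging is in the spirit of the replacement estimates of hydrodynamic limits \cite{GPV}. Ranking independent uniform variables is a classical device, and couplings of $\Sn$ with product spaces are used for hypercontractivity in \cite{FKLM}. The first step of Section~\ref{sec:static} is a variant, for symmetric functions, of Talagrand's square-root boundary inequality \cite{Talagrand}.

\section{Elementary tools and external inputs}\label{sec:tools}
\subsection{Operators and the one-card chain}
Put $T_\rho f(\sigma)=f(\sigma\rho)$. These operators are isometries and satisfy $T_\rho T_{\rho'}=T_{\rho\rho'}$. The transition operator $P=\E_cT_{R_c}$ is a self-adjoint contraction. We have $g_t=P^tg_0$ and
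\[
 \norm{g_t}^2=n!\,\mu_{2t}(\mathrm{id})=\operatorname{tr}P^{2t}.
\]
We use two quadratic forms:
\[
 \cD(f)=\ip f{(I-P)f}=\tfrac12\E_c\norm{T_{R_c}f-f}^2,\qquad
 \cV(f)=\norm f^2-\norm{Pf}^2=\E_c\norm{T_{R_c}f-Pf}^2 .
\]
If $J_1,\dots,J_k$ are commuting self-adjoint involutions, simultaneous diagonalization gives
\begin{equation}\label{eq:involutions}
 I-J_1\cdots J_k\preceq\sum_i(I-J_i).
\end{equation}

Let $K(a,b)=\Pp(R_ca=b)$ be the one-card kernel on $[n]$. Put $\varphi_0=1$ and $\varphi_m(x)=\sqrt2\cos(m\pi(x-\frac12)/n)$ for $1\le m<n$. These functions are orthonormal for the uniform law on $[n]$. By \cite[Proposition 3.2]{Jiang}, $K\varphi_m=(1-\gamma_m)\varphi_m$, where
\[
 \gamma_m=\frac{q\ell_m\,(1-(-1)^mq^n)}{p^2+q\ell_m},\qquad \ell_m=2-2\cos\frac{m\pi}n .
\]
Under \eqref{eq:range} we have $\gamma=o(n^{-3/2})$, and this formula gives
\begin{equation}\label{eq:gammas}
 \gamma_1=\gamma(1+O(1/n)),\qquad \gamma_m\ge C^{-1}\min(\gamma m^2,1).
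\end{equation}
It also gives $\gamma_m\sim\gamma m^2$ uniformly for $1\le m=O(\log n)$.

Let $a<b$ and $d=b-a$. The card at $a$ moves to $b$ exactly when some interval $[a-j,b+j]$ is a packet. The intervals touching neither end of the deck contribute at most $\sum_jp^2q^{d+2j}\le pq^d$. The one remaining interval contributes at most $pq^d$, or $q^{n-1}$ if it is the whole deck. Hence
\begin{equation}\label{eq:kernel}
 K(a,b)\le k_d:=2pq^d+q^{n-1},\qquad \sum_{d=1}^{n-1}k_d(1+pd)^2\le Cq .
\end{equation}
In particular, $\E_c(R_cx-x)^2\le Cq/p^2$ for every $x$.

\subsection{Standard inequalities}
Write $\Ent F=\E[F\log F]-\E F\log\E F$. Variance and entropy tensorize on product spaces. We also use the following published results.

\paragraph{Random transpositions.} For $f:\mathfrak S_j\to\mathbb R$, the spectral gap of \cite{DS} gives
\begin{equation}\label{eq:RT}
 \Var f\le\frac1{2j}\sum_{a<b}\norm{T_{(a\,b)}f-f}^2 .
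\end{equation}

\paragraph{Log-Sobolev inequalities.} A function of one fair bit satisfies $\Ent(f^2)\le2\Var f$ \cite{Gross}. On any probability space, $\Ent(f^2)\le\Ent((f-\E f)^2)+2\Var f$ \cite{Rothaus}. If a finite reversible kernel $Q$ satisfies $\alpha\Ent(f^2)\le\ip f{(I-Q)f}$ for all $f$, then $\norm{e^{-u(I-Q)}}_{2\to r}\le1$ whenever $2\le r\le1+e^{4\alpha u}$ \cite[Theorem 3.5]{DSC}.

\begin{lemma}[Linear rank statistics]\label{lem:CLT}
Let $a,b\in\mathbb R^n$ have zero sums and entries bounded uniformly in $n$. Suppose that $\frac1n\sum a_i^2\to\alpha$ and $\frac1n\sum b_i^2\to\beta$. For uniform $\sigma$, the sum $S=n^{-1/2}\sum_ia_ib_{\sigma(i)}$ converges in law to $N(0,\alpha\beta)$, and $\E e^{uS}\to e^{u^2\alpha\beta/2}$ for every real $u$.
\end{lemma}
\begin{proof}
If $\alpha\beta>0$, convergence in law is the combinatorial central limit theorem \cite{Hoeffding}. Otherwise $\Var S\to0$. A transposition changes $S$ by $O(n^{-1/2})$. Revealing the cards one at a time and applying the Azuma--Hoeffding inequality therefore bounds $\E e^{uS}$ uniformly in $n$, for each $u$. This gives uniform integrability.
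\end{proof}
Since $Z=n^{-1/2}\sum_i\varphi_1(i)\varphi_1(\sigma(i))$, the lemma applies to $Z$ with $\alpha=\beta=1$.

\section{A rough bound for insertions}\label{sec:rough}
Let $\iota_{a,b}$ be the permutation such that $\sigma\iota_{a,b}$ is obtained from $\sigma$ by removing the card at position $a$ and reinserting it at position $b$. Then $\iota_{a,b}\iota_{b,z}=\iota_{a,z}$. For each $w$, it follows that $\delta_w(a,b)=\norm{T_{\iota_{a,b}}w-w}$ is a pseudometric on $[n]$. Put
\[
 \omega_w(d)=\sum_{a=1}^{n-d}\delta_w(a,a+d)^2 .
\]
By Minkowski's inequality, $\sqrt{\omega_w}$ is subadditive.

\begin{lemma}[One shuffle smooths insertions]\label{lem:insert}
For every $f$ and $1\le d<n$,
\[
 \omega_{Pf}(d)\le\frac{C(1+pd)^2}{pq}\,\cV(f).
\]
\end{lemma}
\begin{proof}
Write $w=Pf$, $\omega=\omega_w$, and $L=\lfloor1/p\rfloor$. For $a\le x\le b$ with $1\le b-a\le L$, let $A(a,x,b)$ be the event that $[a,x]$ is a packet and, if $x<b$, so is $[x+1,b]$. Call these events \emph{patterns}. Each has probability at least $p^3q^L\ge p^3q/4$. Put $w_A=\E_c[T_{R_c}f\mid A]$ and $v_A=w_A-w$.

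\paragraph{Patterns are almost orthogonal.}
The pattern $A=A(a,x,b)$ depends on the gaps $a-1,\dots,b$. Any pattern that shares a gap with it begins in a fixed interval of at most $2L+3$ gaps. Each cut, and the top of the deck, begins at most two patterns that occur. The expected number of cuts in this interval is at most $5$, and at most $8$ given $A$. Therefore
\[
 \sum_{A'}|\Cov(\1_A,\1_{A'})|\le C\,\Pp(A).
\]
Set $X=\sum_A(\1_A-\Pp(A))v_A$ and $\Sigma=\sum_A\Pp(A)\norm{v_A}^2$. The last display gives $\E_c\norm X^2\le C\Sigma$. Also $\Sigma=\E_c\ip{T_{R_c}f-w}X$. By Cauchy--Schwarz, $\Sigma\le C\cV(f)$.

\paragraph{Two patterns differ by an insertion.}
On $A(a,x,b)$, the shuffle acts on $[a,b]$ as the reflection $r_x:i\mapsto a+x-i$ modulo $b-a+1$. Its conditional law outside $[a,b]$ does not depend on $x$. The product $r_{x+1}r_x$ is the rotation $i\mapsto i+1$ of $[a,b]$, which is $\iota_{a,b}$. Hence
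\[
 T_{\iota_{a,b}}w_{A(a,x,b)}=w_{A(a,x+1,b)}\qquad(a\le x<b),
\]
and so $\delta_w(a,b)\le\norm{v_{A(a,x,b)}}+\norm{v_{A(a,x+1,b)}}$. Square this and sum over $a,x,b$ to obtain
\begin{equation}\label{eq:weighted}
 \sum_{d=1}^Ld\,\omega(d)\le4\sum_A\norm{v_A}^2\le\frac{C\,\cV(f)}{p^3q}.
\end{equation}

\paragraph{All distances.}
Let $h=\max(1,\lfloor L/4\rfloor)$, so that $h\ge1/(Cp)$. We claim that $\omega(d)\le C\cV(f)/(pq)$ for $d\le h$. If $L<4$, this is immediate from \eqref{eq:weighted}. Otherwise take $2h\le j<3h$. For every $a\le n-d$, one of the points $a+d+j$ and $a-j$ lies in $[n]$. The triangle inequality through that point gives $\omega(d)\le4\omega(j)+4\omega(j+d)$. Averaging over $j$ yields $\omega(d)\le4h^{-2}\sum_{i\le L}i\,\omega(i)$, which proves the claim. Subadditivity extends it to every $d$ at the cost of a factor $\lceil d/h\rceil^2$.
\end{proof}

Let $\cH$ be the span of the eigenvectors of $P$ whose eigenvalues have modulus at least $1-n^{-1/2}$. We call its elements \emph{slow}.

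\begin{corollary}[Regularity of slow functions]\label{cor:slow}
All eigenvalues of $P$ on $\cH$ are positive. For $f\in\cH$ and $1\le d<n$,
\begin{align}
 \sum_a\norm{T_{(a\ a+d)}f-f}^2&\le\frac{C(1+pd)^2}{pq}\,\cD(f),\label{eq:transp}\\
 \sum_{a,b}K(a,b)\,\delta_f(a,b)^2&\le\frac Cp\,\cD(f).\label{eq:insertK}
\end{align}
\end{corollary}
\begin{proof}
Put $\cD'(f)=\ip f{(P^{-2}-I)f}$, with the inverse taken on $\cH$. Apply Lemma~\ref{lem:insert} to $P^{-1}f$. Since $(a\,b)=\iota_{a,b}\iota_{b-1,a}$ for $a<b$, we get \eqref{eq:transp} with $\cD'$ in place of $\cD$. By \eqref{eq:kernel}, we also get \eqref{eq:insertK} with $\cD'$.

Each $R_c$ is a product of disjoint transpositions. So \eqref{eq:involutions} and \eqref{eq:kernel} give
\[
 \cD(f)\le\frac12\sum_{a<b}K(a,b)\norm{T_{(a\,b)}f-f}^2\le\frac Cp\,\cD'(f).
\]
For an eigenvalue $\lambda$ on $\cH$, this says $1-\lambda\le C/(p\sqrt n)<1$. Thus $\lambda\ge1-n^{-1/2}$, and $\cD'\le3\cD$ on $\cH$.
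\end{proof}

\section{A sharp comparison with single-card motion}\label{sec:sharp}
Fix a label $\ell$. A deck is determined by the position $x$ of card $\ell$ and the order $\tau$ of the other $n-1$ cards. Under the uniform law, $x$ and $\tau$ are independent and uniform. In these coordinates, expand
\[
 f(x,\tau)=\sum_{m=0}^{n-1}\hat f_{\ell,m}(\tau)\varphi_m(x).
\]
With $M=\lceil4\log_2n\rceil$, define
\[
 \cQ(f)=\sum_{\ell=1}^n\sum_{m=1}^{n-1}\min(m,M)\,\E_\tau\hat f_{\ell,m}(\tau)^2 .
\]

\begin{proposition}[Sharp comparison]\label{prop:sharp}
Uniformly for $f\in\cH$,
\[
 \gamma\,\cQ(f)\le\bigl(1+o(1/\log n)\bigr)\cD(f).
\]
\end{proposition}
\begin{proof}
For an operator $B$ on functions of $x\in[n]$, let $B_\ell$ be its action on the position of card $\ell$, with $\tau$ held fixed. For a given $c$, put $J_\ell f(x,\tau)=f(R_cx,\tau)$. This is a self-adjoint involution, and $\E_cJ_\ell=K_\ell$.

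\paragraph{A smoothing multiplier.}
Define $B\varphi_m=\beta_m\varphi_m$, where $\beta_0=0$ and $\beta_m=\gamma_1\min(m,M)/\gamma_m$. We have $\beta_1=1$ and $\beta_m\sim1/m$ for $m\le M$, while \eqref{eq:gammas} gives $\beta_m\le CM(m^{-2}+\gamma)$ for all $m$. Hence $0\le\beta_m\le1$. Since $\gamma^2n^3\le\pi^4/(np^4)\le1$, we also have $\sum_mm^2\beta_m^2\le CM^2$. The function $\varphi_m$ is $(Cm/n)$-Lipschitz. By Cauchy--Schwarz, every Hilbert-space-valued function $u$ on $[n]$ therefore satisfies
\begin{equation}\label{eq:Lip}
 \norm{Bu(x)-Bu(y)}^2\le\frac{CM^2(x-y)^2}{n^2}\cdot\frac1n\sum_{z=1}^n\norm{u(z)}^2 .
\end{equation}
Set $\eta_\ell=(I-J_\ell)B_\ell f$ and $Q=\gamma_1\cQ(f)$. Then
\begin{equation}\label{eq:Qpair}
 \E_c\sum_\ell\ip f{\eta_\ell}=Q,\qquad
 \E_c\sum_\ell\norm{\eta_\ell}^2=2\sum_\ell\ip{B_\ell f}{(I-K_\ell)B_\ell f}\le2Q .
\end{equation}

\paragraph{An odd test function.}
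Fix $c$. Let $N_0=\lceil(\log n)^2\rceil$, and let $N$ be the larger of $N_0$ and the length of the longest packet. Starting from the top, group consecutive packets into a \emph{block} as soon as their total length reaches $N$. Attach any remainder to the last block. Every block has length between $N$ and $3N$.

Let $\mathcal F$ be the $\sigma$-field on $\Sn$ that records which block contains each card. Write $x_\ell$ for the position of card $\ell$, and define
\[
 \bar\eta_\ell=\E[\eta_\ell\mid x_\ell,\mathcal F],\qquad \xi=\sum_\ell\bar\eta_\ell .
\]
Explicitly, $\bar\eta_\ell(x,\cdot)=S_x\eta_\ell(x,\cdot)$. Here $S_x$ averages $\tau$ over all permutations within blocks, the block containing $x$ being shortened by one. The points $x$ and $R_cx$ lie in the same block, so $S_{R_cx}=S_x$. Since $J_\ell\eta_\ell=-\eta_\ell$, it follows that $J_\ell\bar\eta_\ell=-\bar\eta_\ell$.

Thus, on each atom of $\mathcal F$, we have $\bar\eta_\ell=h_\ell(x_\ell)$ for a function $h_\ell$ on the block of card $\ell$ with $h_\ell(R_cx)=-h_\ell(x)$. The map $\sigma\mapsto\sigma R_c$ preserves each atom and sends every $x_\ell$ to $R_cx_\ell$. Hence
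\begin{equation}\label{eq:odd}
 T_{R_c}\xi=-\xi .
\end{equation}

\paragraph{The main term.}
Given $\mathcal F$, the blocks are arranged independently and uniformly, and each $h_\ell$ sums to zero. For the cards in one block of length $j$,
\[
 \sum_{\ell\ne\ell'}\E[\bar\eta_\ell\bar\eta_{\ell'}\mid\mathcal F]
 =\frac1{j(j-1)}\sum_x\Bigl[\sum_\ell h_\ell(x)^2-\Bigl(\sum_\ell h_\ell(x)\Bigr)^2\Bigr]
 \le\frac1{j-1}\sum_\ell\E[\bar\eta_\ell^2\mid\mathcal F].
\]
Cards in different blocks contribute no cross terms. Conditional expectation is a contraction, so $\norm\xi^2\le\frac{N_0}{N_0-1}\sum_\ell\norm{\eta_\ell}^2$. By \eqref{eq:odd}, Cauchy--Schwarz, and \eqref{eq:Qpair},
\begin{equation}\label{eq:mainterm}
 \E_c\ip f\xi=\tfrac12\E_c\ip{f-T_{R_c}f}\xi\le\Bigl(\frac{N_0}{N_0-1}\,\cD(f)\,Q\Bigr)^{1/2}.
\end{equation}

\paragraph{The cost of averaging.}
Fix $c$, $\ell$, and $x$. For every $z\in[n]$, put $u(z)=(I-S_x)f(z,\cdot)$, a function of $\tau$. The operator $S_x$ does not vary with $z$, so
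\[
 (\eta_\ell-\bar\eta_\ell)(x,\cdot)=Bu(x)-Bu(R_cx).
\]
The blocks defining $S_x$ have lengths between $N-1$ and $3N$. When card $\ell$ is at $z$, a transposition within one of these blocks is a transposition of two positions of the full deck at distance at most $3N$. Distinct transpositions remain distinct. Thus \eqref{eq:RT}, tensorization, and \eqref{eq:transp} give
\[
 \frac1n\sum_z\norm{u(z)}^2
 \le\frac1{2(N-1)}\sum_{0<b-a\le3N}\norm{T_{(a\,b)}f-f}^2
 \le\frac{C(1+pN)^2}{pq}\,\cD(f).
\]
Some packet is longer than $1+N_0/p$ with probability at most $nq\,e^{1-N_0}$. Otherwise $1+pN\le2+N_0$. Using the second-moment bound after \eqref{eq:kernel}, we get
\[
 \E_c\bigl[(R_cx-x)^2(1+pN)^2\bigr]\le Cq(\log n)^4/p^2 .
\]
Insert these two bounds in \eqref{eq:Lip}, average over $x$, and sum over $\ell$:
\[
 \E_c\sum_\ell\norm{\eta_\ell-\bar\eta_\ell}^2\le\frac{C(\log n)^6}{np^3}\,\cD(f).
\]
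The difference $\eta_\ell-\bar\eta_\ell$ changes sign under $J_\ell$. Moreover, $\E_c\sum_\ell\norm{f-J_\ell f}^2$ is exactly the left side of \eqref{eq:insertK}. Hence
\begin{equation}\label{eq:error}
 \E_c\sum_\ell\ip f{\eta_\ell-\bar\eta_\ell}
 =\tfrac12\E_c\sum_\ell\ip{f-J_\ell f}{\eta_\ell-\bar\eta_\ell}
 \le\frac{C(\log n)^3}{p^2\sqrt n}\,\cD(f).
\end{equation}

The left sides of \eqref{eq:mainterm} and \eqref{eq:error} add up to $Q$. The inequality $\sqrt{ab}\le(a+b)/2$ now gives
\[
 Q\le\Bigl(1+\frac1{N_0-1}+\frac{C(\log n)^3}{p^2\sqrt n}\Bigr)\cD(f).
\]
The proposition follows from \eqref{eq:range} and \eqref{eq:gammas}.
\end{proof}

\section{Independent coordinates and the trace}\label{sec:lift}
\subsection{Lifting to a product space}
Let $Y_1,\dots,Y_n$ be independent and uniform on $[0,1]$. Let $\sigma_Y$ list the labels in increasing order of $Y_\ell$. The map $f\mapsto\tilde f=f(\sigma_Y)$ is a linear isometry into $L^2([0,1]^n)$.

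Put $e_0=1$ and $e_m(y)=\sqrt2\cos(m\pi y)$. On $L^2[0,1]$, define
\[
 \mathsf a(v)=\sum_{m\ge0}\alpha_m\ip v{e_m}^2,\qquad \alpha_m=\log_2(m+1).
\]
Let $\cA(F)$ be the sum over $\ell$ of $\mathsf a$ applied to $F$ in the variable $Y_\ell$, averaged over the other variables. This form is diagonal in the basis $\prod_\ell e_{m_\ell}(Y_\ell)$, with eigenvalues $\sum_\ell\alpha_{m_\ell}$.

\begin{proposition}[Domination by independent cards]\label{prop:lift}
There is a sequence $\eps_n=o(1/\log n)$ such that
\[
 \gamma\,\cA(\tilde f)\le(1+\eps_n)\,\cD(f)\qquad(f\in\cH).
\]
\end{proposition}
\begin{proof}
Fix $\ell$ and the order $\tau$ of the other cards. Let $u=f(\cdot,\tau)$, with cosine coefficients $\hat u_m$. As a function of $Y_\ell$, the lift is the step function $v(y)=u(X(y))$, where $X(y)-1$ counts the other points below $y$. The order statistics of those points are independent of $\tau$. By Proposition~\ref{prop:sharp}, it suffices to prove
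\begin{equation}\label{eq:oneline}
 \E\,\mathsf a(v)\le\Bigl(1+\frac{CM^3}{\sqrt n}\Bigr)\sum_{m=1}^{n-1}\min(m,M)\,\hat u_m^2 .
\end{equation}
Adding a constant to $u$ changes neither side, so assume $\hat u_0=0$. Then the last sum is at least $\norm u^2=\frac1n\sum_xu(x)^2$.

The total variation of $v$ is at most $2n\norm u$. Integration by parts gives $|\ip v{e_m}|\le Cn\norm u/m$. The modes $m\ge2^M\ge n^4$ therefore contribute at most $C\norm u^2/n$ to $\mathsf a(v)$.

For $m<2^M$ we have $\alpha_m\le\min(m,M)$. By Parseval's identity, these modes contribute at most
\begin{equation}\label{eq:low}
 M\norm v^2-\sum_{m=1}^{M-1}(M-m)\ip v{e_m}^2 .
\end{equation}
The rank $X=X(Y_\ell)$ is uniform on $[n]$, so $\E\norm v^2=\norm u^2$. Given $Y_\ell$, the variable $X-1$ is binomial, so $\E((X-\frac12)/n-Y_\ell)^2\le C/n$. Hence
\[
 \E\ip v{e_m}=\E[u(X)e_m(Y_\ell)]=\hat u_m+O(m\norm u/\sqrt n).
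\]
Jensen's inequality gives $\E\ip v{e_m}^2\ge\hat u_m^2-Cm\norm u^2/\sqrt n$. Substituting in \eqref{eq:low} proves \eqref{eq:oneline}.
\end{proof}

\begin{corollary}[Sharp $L^2$ bound]\label{cor:L2}
For $t$ and $\theta$ as in Theorem~\ref{thm:main},
\[
 \limsup_n\norm{g_t}^2\le e^{\theta^2},\qquad \norm{g_{t+1}-g_t}\to0 .
\]
\end{corollary}
\begin{proof}
The component of $g_t$ orthogonal to $\cH$ has squared norm at most $n!\,e^{-2t/\sqrt n}$. This tends to zero, because $t\ge p^2n^2\log n/C$ and $p^2\sqrt n\to\infty$.

By Proposition~\ref{prop:lift} and the min--max principle, the $j$th smallest eigenvalue of $I-P$ on $\cH$ is at least $\gamma/(1+\eps_n)$ times the $j$th smallest eigenvalue of $\cA$. The eigenvalues of $P$ on $\cH$ are positive. Put $u=2\gamma t/(1+\eps_n)=\log n+2s+o(1)$. Then
\[
 \operatorname{tr}_{\cH}P^{2t}\le\Bigl(\sum_{m\ge0}e^{-u\alpha_m}\Bigr)^n
 =\bigl(1+(1+o(1))e^{-u}\bigr)^n\longrightarrow e^{\theta^2}.
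\]
This proves the first assertion. The second follows because $I-P$ has norm at most $n^{-1/2}$ on $\cH$.
\end{proof}

\subsection{Hypercontractivity}
\begin{proposition}\label{prop:hyper}
For each $2\le r<\infty$ there is a constant $C_r$ such that $\norm{P^{2k}}_{2\to r}\le1$ whenever $k\ge C_r/\gamma$.
\end{proposition}
\begin{proof}
Let $v$ be bounded on $[0,1]$, and let $E_j$ average over the $j$th binary digit. Tensorizing the two-point inequality gives $\Ent(v^2)\le2\sum_{j\ge1}\norm{v-E_jv}^2$. Extend $v$ to an even function of period two. Then
\[
 \norm{v-E_jv}^2\le\frac12\int_{-1}^1\bigl(v(y+2^{-j})-v(y)\bigr)^2dy
 =\sum_m4\sin^2(m\pi2^{-j-1})\ip v{e_m}^2 .
\]
Summing over $j$ gives $\Ent(v^2)\le C\mathsf a(v)$. By tensorization and Proposition~\ref{prop:lift}, every $u\in\cH$ satisfies
\[
 \Ent(u^2)+\Var u\le C\cA(\tilde u)\le C\cD(u)/\gamma\le C\cV(u)/\gamma .
\]

Now write a nonzero $f$ as $u+w$, with $u\in\cH$ and $w\perp\cH$. Then $\cV(f)=\cV(u)+\cV(w)$. By \eqref{eq:range},
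\[
 \log(n!)\norm w^2\le n^{3/2}(\log n)\cV(w)\le\cV(w)/\gamma .
\]
In particular $\Var f\le C\cV(f)/\gamma$. The function $V=\max(0,\log(f^2/\norm f^2))$ satisfies $0\le V\le\log n!$ and $\E e^V\le2$. The entropy inequality $\E[Vu^2]\le\Ent(u^2)+\norm u^2\log\E e^V$ gives
\[
 \Ent(f^2)\le2\E[Vu^2]+2\E[Vw^2]\le C\cV(f)/\gamma+2\norm f^2 .
\]
Apply this to $f-\E f$ and use Rothaus's inequality. We obtain $\Ent(f^2)\le C\gamma^{-1}\ip f{(I-P^2)f}$ for all $f$.

Thus $\norm{e^{-k(I-P^2)}}_{2\to r}\le1$ for $k\ge C_r/\gamma$. Since $x\le e^{x-1}$, the operator $P^{2k}$ equals $e^{-k(I-P^2)}$ composed with an $L^2$ contraction.
\end{proof}

\section{The limit profiles and their scope}\label{sec:profile}
\subsection{Identification of the density}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $W=e^{\theta Z-\theta^2/2}$ and
\[
 G(\sigma)=\prod_{i=1}^n\Bigl(1+\frac\theta{\sqrt n}\,\varphi_1(i)\varphi_1(\sigma(i))\Bigr).
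\]
For large $n$ we have $0<G\le e^{\theta Z}$ and
\[
 \log G=\theta Z-\frac{\theta^2}{2n}\sum_i\varphi_1(i)^2\varphi_1(\sigma(i))^2+O_\theta(n^{-1/2}).
\]
Lemma~\ref{lem:CLT}, applied to $a=b=\varphi_1^2-1$, shows that the last sum divided by $n$ tends to one in probability. The exponential moments of $Z$ are bounded. Hence $\norm{G-W}\to0$ and $\norm G^2\to e^{\theta^2}$.

We next bound $\ip{g_t}G$ from below, assuming first that $t$ is even. Let $\Omega_k$ be the set of ordered $k$-tuples of distinct positions, with the uniform law. Let $P_k$ be the symmetric kernel of the move $x\mapsto R_cx$ on $\Omega_k$, and put $\psi_k(x)=\prod_{i\le k}\varphi_1(x_i)$. Expanding the product $G$ gives
\begin{equation}\label{eq:expand}
 \ip{g_t}G=1+\sum_{k=1}^n\binom nk\frac{\theta^k}{n^{k/2}}\,\ip{\psi_k}{P_k^t\psi_k}_{\Omega_k}.
\end{equation}
All terms are nonnegative, since $t$ is even.

Fix $k$. On the full product $[n]^k$, the move is a product of $k$ commuting involutions, one for each coordinate. By \eqref{eq:involutions},
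\[
 \tfrac12\E\bigl(\psi_k(R_cx)-\psi_k(x)\bigr)^2\le k\gamma_1
 \qquad\text{for $x$ uniform on $[n]^k$}.
\]
The subset $\Omega_k$ has probability $1-O_k(1/n)$, and $\psi_k$ is bounded. Therefore
\[
 \ip{\psi_k}{(I-P_k)\psi_k}_{\Omega_k}\le k\gamma(1+O_k(1/n)),\qquad
 \norm{\psi_k}_{\Omega_k}^2=1+O_k(1/n).
\]
Jensen's inequality for the spectral measure of $\psi_k$ now yields
\[
 \ip{\psi_k}{P_k^t\psi_k}_{\Omega_k}\ge(1+o(1))\bigl(1-k\gamma(1+O_k(1/n))\bigr)^t
 =(1+o(1))\,\theta^kn^{-k/2}.
\]
So \eqref{eq:expand} gives $\liminf\ip{g_t}G\ge\sum_k\theta^{2k}/k!=e^{\theta^2}$. Together with Corollary~\ref{cor:L2}, this implies
\[
 \limsup_n\norm{g_t-G}^2\le e^{\theta^2}-2e^{\theta^2}+e^{\theta^2}=0 .
\]
This proves \eqref{eq:main} for $r\le2$ and even $t$. Odd times follow from the second assertion of Corollary~\ref{cor:L2}.

For $r>2$, take $k=\lceil C_{2r}/\gamma\rceil$. Proposition~\ref{prop:hyper} gives $\norm{g_t}_{2r}\le\norm{g_{t-2k}}$. The right side is bounded, by Corollary~\ref{cor:L2} with $s$ replaced by $s-2C_{2r}$. The norm $\norm W_{2r}$ is also bounded, so interpolation proves \eqref{eq:main}.

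Under the uniform law, $g_t$ therefore converges in distribution, with bounded moments of every order, to $\Lambda=e^{\theta\mathsf N-\theta^2/2}$, where $\mathsf N$ is standard normal. We have
\[
 \tfrac12\E|\Lambda-1|=\erf(\theta/\sqrt8),\qquad \E[\Lambda\log\Lambda]=\theta^2/2,\qquad \E\Lambda^2=e^{\theta^2}.
\]
These give the three profiles. The formulas for $t_{\rm mix}(\eps)$ and $\tau_n$ follow because $d_n$ and $H_n$ are nonincreasing and their profiles are continuous and strictly decreasing in $s$.
\end{proof}

\subsection{Individual decks}
\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Split $t=t'+t''$ with $t'=\lfloor t/2\rfloor$. Theorem~\ref{thm:main} applies to both parts, with $\theta^2=e^{-s}$. For uniform $\rho\in\Sn$,
\[
 g_t(\sigma)=\E_\rho[g_{t'}(\sigma\rho)\,g_{t''}(\rho^{-1})].
\]
Since $Z(\rho^{-1})=Z(\rho)$, Cauchy--Schwarz and \eqref{eq:main} give, uniformly in $\sigma$,
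\[
 g_t(\sigma)=e^{-\theta^2}\,\E_\rho e^{\theta(Z(\sigma\rho)+Z(\rho))}+o(1).
\]
The sum $Z(\sigma\rho)+Z(\rho)$ is a linear rank statistic in $\rho$, with $a=\varphi_1$ and $b=\varphi_1\circ\sigma+\varphi_1$. Here $\frac1n\sum b_i^2=2+2Z(\sigma)/\sqrt n$. Along any sequence of decks with $Z(\sigma)/\sqrt n\to z$, Lemma~\ref{lem:CLT} gives $g_t(\sigma)\to e^{\theta^2z}$.

The ratio $Z/\sqrt n$ lies in $[-1,1]$, so passing to subsequences proves the uniform statement. It equals $1$ at the identity and $-1$ at the reversed deck, which gives the two distance profiles.
\end{proof}

\subsection{The two ends of the parameter range}
At the end $p\to1$, the theorems contain the adjacent-transposition shuffle.

\begin{corollary}
Let each pair of neighboring cards be exchanged at rate one in continuous time. Then Theorems~\ref{thm:main} and~\ref{thm:uniform} hold for this chain, with real times $t$ and $\gamma=\pi^2/n^2$.
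\end{corollary}
\begin{proof}
For fixed $n$, we have $P=I+q\sum_i(T_{s_i}-I)+O_n(q^2)$ as $q\to0$. So $P^{\lfloor t/q\rfloor}$ converges to the adjacent-transposition semigroup at time $t$. Given the times $t_n$, choose $q_n\le n^{-1}$ so small that the two densities differ by at most $1/n$ at every deck. Then apply the theorems with $p_n=1-q_n$.
\end{proof}
The total-variation and separation cutoff times in this corollary are due to Lacoin \cite{Lacoin}.

At the other end, some lower bound on $p$ is necessary. Suppose that $p^3n^2\log n\to0$, and take $t$ as in Theorem~\ref{thm:main}. Then $pt\to0$. Two initially adjacent cards are never separated by a cut with probability $q^t\to1$, so almost all initial neighbors are still adjacent at time $t$. A uniform deck has fewer than two such pairs on average. Hence $d_n(t)\to1$, and the profile fails.

This suggests that the true threshold is near $p=n^{-2/3}$. We have not proved this. The error term \eqref{eq:error} requires \eqref{eq:range}, and the range from about $n^{-2/3}$ to about $n^{-1/4}$ remains open.

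\section{Two-sided isoperimetry}\label{sec:static}
We represent a permutation by random points in a square and combine two short inequalities.

\begin{lemma}[Symmetric functions]\label{lem:symmetric}
Let $F$ be a bounded symmetric function of independent, identically distributed variables $z_1,\dots,z_n$. Write $\Var_j$ for the variance in $z_j$ alone. Then
\[
 \E|F-\E F|\le2\sqrt n\;\E\sqrt{\Var_nF}.
\]
\end{lemma}
\begin{proof}
Put $h=\operatorname{sign}(F-\E F)$ and $\Delta_j=\E[h\mid z_{\le j}]-\E[h\mid z_{<j}]$. Then
\[
 \E|F-\E F|=\Cov(F,h)=\sum_j\E[F\Delta_j].
\]
Fix $z_{<j}$. For $i\ge j$, the variables $\E[h\mid z_{<j},z_i]-\E[h\mid z_{<j}]$ are projections of $h$ onto mutually orthogonal subspaces. By symmetry they have equal norms. Since $|h|\le1$, Bessel's inequality gives $\E[\Delta_j^2\mid z_{<j}]\le1/(n-j+1)$.

Integrating first over $z_j$, in which $\Delta_j$ has mean zero, we get
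\[
 \E[F\Delta_j]\le(n-j+1)^{-1/2}\,\E\sqrt{\Var_jF}.
\]
The last expectation does not depend on $j$, and $\sum_{i\le n}i^{-1/2}\le2\sqrt n$.
\end{proof}

\begin{lemma}[A planar Sobolev inequality]\label{lem:planar}
Let $u$ be a step function on $[0,1]^2$. Let $a(y)$ be the oscillation of $u(\cdot,y)$, and let $b(x)$ be the oscillation of $u(x,\cdot)$. With $\bar a=\int a$ and $\bar b=\int b$,
\[
 \Var u\le\tfrac38(\bar a+\bar b)^2 .
\]
\end{lemma}
\begin{proof}
Take independent uniform $x,x',y,y'$, and put $\square u=u(x,y)-u(x',y)-u(x,y')+u(x',y')$. The orthogonal decomposition of a function of two variables gives
\[
 \Var u=\Var\Bigl(\int u\,dy\Bigr)+\Var\Bigl(\int u\,dx\Bigr)+\tfrac14\E(\square u)^2 .
\]
The two marginals have oscillations at most $\bar a$ and $\bar b$. Also $(\square u)^2\le(a(y)+a(y'))(b(x)+b(x'))$. Hence $\Var u\le\bar a^2/4+\bar b^2/4+\bar a\bar b\le\frac38(\bar a+\bar b)^2$.
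\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Take $n$ independent uniform points in $[0,1]^2$. Define $\sigma$ by requiring that the point with the $i$th smallest abscissa have the $\sigma(i)$th smallest ordinate. Then $\sigma$ is uniform, and $F=f(\sigma)$ is a symmetric function of the points. Fix the first $n-1$ points and let $u(x,y)$ be $F$ as a function of the last one.

As $x$ increases with $y$ fixed, the last point occupies the positions $1,\dots,n$ in turn. The resulting decks satisfy $\sigma_{i+1}=\sigma_is_i$. The ordinates are independent of the abscissas, so each $\sigma_i$ is uniform when $y$ and the other points are random. Bounding the oscillation by the sum of the jumps gives $\E\bar a\le B_R(f)$. Exchanging the two coordinates gives $\E\bar b\le B_L(f)$. Lemmas~\ref{lem:symmetric} and~\ref{lem:planar} now yield
\[
 \norm{f-\E f}_1\le2\sqrt n\,\sqrt{3/8}\;\E(\bar a+\bar b)\le\sqrt{3n/2}\,\bigl(B_L(f)+B_R(f)\bigr).\qedhere
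\]
\end{proof}

\appendix
\section{Guide to the dependencies}
From \cite{Jiang}, the proofs of the three theorems use only the exact one-card spectrum. The $L^2$ case of Theorem~\ref{thm:main} also uses the random-transposition gap \eqref{eq:RT} and Lemma~\ref{lem:CLT}. That case implies the total-variation, entropy, and chi-square profiles, as well as Theorem~\ref{thm:uniform}. The log-Sobolev inputs are needed only for $r>2$. Theorem~\ref{thm:static} uses no external input and plays no part in the results on the shuffle.

\begin{thebibliography}{99}
\bibitem{CCM} N. Cancrini, P. Caputo, and F. Martinelli, Relaxation time of $L$-reversal chains and other chromosome shuffles, \emph{Ann. Appl. Probab.} 16 (2006).
\bibitem{Chen} J. P. Chen, Canonical local equilibrium and cutoff profiles for the symmetric exclusion process on discrete tori, arXiv:2609.10304.
\bibitem{Defant} C. Defant, Cutoff for the adjacent transposition shuffle on a cycle, arXiv:2609.40076.
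\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, \emph{Ann. Appl. Probab.} 6 (1996).
\bibitem{DS} P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981).
\bibitem{FKLM} Y. Filmus, G. Kindler, N. Lifshitz, and D. Minzer, Hypercontractivity on the symmetric group, \emph{Forum Math. Sigma} 12 (2024).
\bibitem{Gross} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} 97 (1975).
\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} 118 (1988).
\bibitem{HKS} J. Hermon, G. Kozma, and J. Salez, Universality of cutoff for the exclusion process, arXiv:2609.31187.
\bibitem{Hoeffding} W. Hoeffding, A combinatorial central limit theorem, \emph{Ann. Math. Statist.} 22 (1951).
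\bibitem{Jiang} Y. Jiang, Cutoff for the overhand shuffle, arXiv:2610.00137.
\bibitem{Rudvalis} Y. Jiang, Cutoff and a Gaussian-shift profile for the Rudvalis shuffle, arXiv:2611.01597.
\bibitem{Jonasson} J. Jonasson, The overhand shuffle mixes in $\Theta(n^2\log n)$ steps, \emph{Ann. Appl. Probab.} 16 (2006).
\bibitem{Lacoin} H. Lacoin, Mixing time and cutoff for the adjacent transposition shuffle and the simple exclusion, \emph{Ann. Probab.} 44 (2016).
\bibitem{LacoinProfile} H. Lacoin, The cutoff profile for the simple exclusion process on the circle, \emph{Ann. Probab.} 44 (2016).
\bibitem{Pemantle} R. Pemantle, Randomization time for the overhand shuffle, \emph{J. Theoret. Probab.} 2 (1989).
\bibitem{Rothaus} O. S. Rothaus, Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 64 (1985).
\bibitem{Talagrand} M. Talagrand, Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem, \emph{Geom. Funct. Anal.} 3 (1993).
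\bibitem{Teyssier} L. Teyssier, Limit profile for random transpositions, \emph{Ann. Probab.} 48 (2020).
\bibitem{Wilson} D. B. Wilson, Mixing times of lozenge tiling and card shuffling Markov chains, \emph{Ann. Appl. Probab.} 14 (2004).
\end{thebibliography}
\end{document}
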